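\documentclass{amsart}

\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rhp}[thm]{Riemann--Hilbert Problem}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Infinite Gap Riemann--Hilbert Problem]{A Short Proof of the Riemann--Hilbert Characterization of Infinite Gap Hill Operators and Periodic Korteweg--de Vries Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
McLaughlin and Nabelek proved that a bounded periodic potential can be recovered from a Riemann--Hilbert problem on its spectral bands and gaps, whose solution exists and has a unique first row. They proved the same for smooth periodic solutions of the KdV equation. We give a short proof of both theorems under the original hypotheses. We write the solution as the product of an entire matrix, an explicit matrix independent of space and time, and an exponential. Its singularities, jumps and growth are read off from this formula, and its asymptotics come from one contraction estimate for the Riccati equation. The motion of the Dirichlet eigenvalues plays no role.
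\end{abstract}

\maketitle

\section{Introduction}

Let $u\in L^\infty(\mathbb{R})$ be real and $T$-periodic, and consider Hill's operator
\begin{equation} L=-\partial_x^2+u(x) \end{equation}
in $L^2(\mathbb{R})$. After adding a constant to $u$, the spectrum $\sigma(L)$ is what remains of $\mathbb{R}^+=[0,\infty)$ when $\mathcal{G}\le\infty$ gaps $(E_{2k-1},E_{2k})$ are deleted. We keep this normalization throughout and call $0=E_0<E_1<\cdots$ the band ends. Let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues on $[0,T]$. The signature $\sigma_n$ is $1$, $-1$ or $0$ according as the $n$th Dirichlet eigenfunction, continued as a solution to the whole line, decays, grows, or does neither as $x\to+\infty$.

If $u$ evolves by the Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:kdv} u_t-6uu_x+u_{xxx}=0, \end{equation}
then the band ends stay fixed while the Dirichlet eigenvalues move. For finite $\mathcal{G}$ the equation was integrated by Novikov \cite{No74}, Dubrovin \cite{Du75} and Its--Matveev \cite{IM75}, among others, and McKean--Trubowitz \cite{MT76} treated smooth potentials with infinitely many gaps. Trogdon--Deconinck \cite{TD13} computed finite gap solutions from a Riemann--Hilbert problem. McLaughlin--Nabelek \cite{MN} found a Riemann--Hilbert problem that allows infinitely many gaps and depends explicitly on $x$ and $t$. The purpose of this paper is to simplify the proof of their result.

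We first recall their problem. For $\lambda\in\mathbb{C}\setminus\mathbb{R}^+$ let $z=\sqrt\lambda$ with $\operatorname{Im}z>0$, and put
\begin{equation}
\theta=zx+4z^3t,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}1&1\\-iz&iz\end{pmatrix}.
\end{equation}
Subscripts $\pm$ denote boundary values on $\mathbb{R}^+$ from above and below. Let $\Delta$ be the Floquet discriminant of $L$, and define
\begin{equation}
f^\pm=\prod_{\sigma_n=\pm1}\frac{T^2}{n^2\pi^2}(\mu_n-\lambda),\qquad f^0=T\prod_{\sigma_n=0}\frac{T^2}{n^2\pi^2}(\mu_n-\lambda),
\end{equation}
\begin{equation}
q=\left(\frac{(f^0)^2}{\Delta^2-4}\right)^{1/4},\qquad B=iq\begin{pmatrix}f^-&0\\0&f^+\end{pmatrix}.
\end{equation}
Here $q$ is the branch that is holomorphic in $\mathbb{C}\setminus\mathbb{R}^+$ and positive for $\lambda<0$. Let $m(\lambda)$ count the band ends in $[0,\lambda]$ that are Dirichlet eigenvalues. The jump matrix is
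\begin{equation}\label{eq:V}
V=\begin{cases} i(-1)^{k+m(\lambda)-1}\begin{pmatrix}0&f^+/f^-\\ f^-/f^+&0\end{pmatrix}, &\lambda\in(E_{2k-2},E_{2k-1}),\\[3mm]
(-1)^{k+m(\lambda)}e^{2i\theta_+J}, &\lambda\in(E_{2k-1},E_{2k}),\end{cases}
\end{equation}
where the last band is $(E_{2\mathcal{G}},\infty)$ if $\mathcal{G}$ is finite. Let $R$ be the supremum of the gap lengths, or $R=1$ if there are no gaps. Delete from $\mathbb{C}\setminus\mathbb{R}^+$ the closed discs of radius $R$ about $0$ and about the midpoints of the gaps, and call the resulting set $\mathcal{D}$. Finally, let $\Omega_s=\{\lambda: s<\arg\lambda<2\pi-s\}$.

\begin{rhp}\label{rhp}
Given $x,t\in\mathbb{R}$, find a $2\times2$ matrix function $\Phi=(\phi_{ij})$ of $\lambda$ with the following properties.
\begin{enumerate}
\item $\Phi$ is holomorphic in $\mathbb{C}\setminus\mathbb{R}^+$.
\item Away from the band ends, $\Phi$ extends continuously to $\mathbb{R}^+$ from each side. At each band end, $\Phi=O(|\lambda-E_j|^{-1/4})$.
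\item $\Phi_+=\Phi_-V$ on $\mathbb{R}^+\setminus\{E_j\}$.
\item $\Phi=N(I+O(z^{-1}))B$ as $\lambda\to\infty$ in $\Omega_s$, for some $s\in(0,\pi/8)$.
\item $|\phi_{ij}|\le Ce^{C|\lambda|^2}$ on $\mathcal{D}$ for some constant $C$.
\end{enumerate}
\end{rhp}

Theorem \ref{thm:hill} below says that for $t=0$ this problem has a solution $\Phi$, and that its solutions are exactly the matrices
\begin{equation}\label{eq:family}
\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}\Phi,\qquad \alpha\in\mathbb{C}.
\end{equation}
Their common first row gives two solutions
\begin{equation}\label{eq:psi}
\psi^-=B_{11}^{-1}e^{-i\theta}\phi_{11},\qquad \psi^+=B_{22}^{-1}e^{i\theta}\phi_{12}
\end{equation}
of Hill's equation $-\psi_{xx}+u\psi=\lambda\psi$, and it gives the potential by
\begin{equation}\label{eq:u}
u=2i\,\frac{\partial}{\partial x}\lim_{\lambda\to\infty,\ \lambda\in\Omega_s} z\left(1-B_{11}^{-1}\phi_{11}\right).
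\end{equation}
Theorem \ref{thm:kdv} says that for a smooth potential the same holds for every $t$, with $u=u(x,t)$ its KdV evolution. In the numbering of the arXiv version of \cite{MN}, the first result is Proposition 5.8 together with Theorem 5.11, and the second is Theorem 6.5. We do not revisit the applications in sections 7--9 of that paper.

\begin{rmk}
The products for $f^0$ and $\Delta^2-4$ are written in \cite{MN} without their leading factors $T$ and $T^2$. These cancel in $q$. In any case, multiplying $B$ by a nonzero constant only multiplies all solutions by that constant.
\end{rmk}

The proof in \cite{MN} is the only earlier one that we know. Its extensions to Dirac operators by Biondini--Zhang \cite{BZ} and Biondini--Kova\v{c}i\v{c}--Tovbis--Wolski--Zhang \cite{BKTWZ} follow the same plan. We keep the solution built in \cite{MN} from Bloch--Floquet solutions, and the idea of applying the Phragm\'en--Lindel\"of principle to the ratio of two solutions. We use no lemma of \cite{MN}, and the only spectral theory we need is the classical Theorem \ref{thm:floquet}. The argument is simplified in four places.

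In section 2 we put the solution at $x=t=0$ into the closed form (\ref{eq:Phi0}). Dirichlet eigenvalues at band ends and at degenerate gaps have already been divided out of this formula, so they need no separate analysis. Its combinations of $q$ and $q^{-1}$ resemble those familiar from finite gap model problems, as in Deift--Its--Zhou \cite{DIZ97}.

In section 3 we estimate the logarithmic derivative of a Bloch--Floquet solution by a contraction argument. This replaces the successive expansions in \cite{MN} of the fundamental solutions, the discriminant, the logarithm of the multiplier and the periodic Floquet factor. The Riccati equation is a classical source of such asymptotics, see Atkinson \cite{At81}, and solving it by contraction is also a known device, see for example \cite{AMV}.

In section 4 we obtain the growth bound from an inequality for a single linear factor. There is no need to split a canonical product, to count its zeros, or to extend bounds into the deleted discs. Section 5 then assembles the proof for Hill's operator.

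The largest saving is in section 6. The time evolution in \cite{MN} requires Dubrovin's equations, local coordinates in which a moving pole passes through a band end, and estimates close to the positive axis. Here all of the time dependence, apart from the exponential, lies in an entire matrix that is bounded by Gronwall's inequality. The transport of Weyl solutions by the matrix form of the Lax pair, which preserves analyticity in $\lambda$, appears in Rybkin \cite{Ry08} and Luki\'c--Young \cite{LY}. Fokas--Lenells \cite{FL} also use simultaneous solutions of a Lax pair, to derive a different Riemann--Hilbert problem on the circle. Our identity (\ref{eq:gardner}) is a form of Gardner's conservation law \cite{MGK68}.

\section{Floquet Theory}

Define the fundamental matrix $Y(x,\lambda)$ and the monodromy matrix $M(\lambda)$ by
\begin{equation}\label{eq:Y}
Y_x=UY,\quad Y(0,\lambda)=I,\quad U=\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix},\qquad M=Y(T,\lambda)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
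\end{equation}
Then $\det Y=1$, $Y(x+T,\lambda)=Y(x,\lambda)M$ and $\Delta=a+d$. The following facts are standard. See \cite[chapter 2]{MW}, and for square integrable potentials \cite[chapters 1--2]{PT} and \cite[appendix B]{KP}.

\begin{thm}\label{thm:floquet}
Let $u\in L^\infty(\mathbb{R})$ be real and $T$-periodic, with $\min\sigma(L)=0$.
\begin{enumerate}
\item The entries of $Y(x,\cdot)$ are entire functions of order at most $1/2$.
\item $\sigma(L)=\{\lambda\in\mathbb{C}:\Delta(\lambda)\in[-2,2]\}$, and $\Delta>2$ for $\lambda<0$.
\item Listed with multiplicity, the zeros of $\Delta^2-4$ are $0=\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots$. The simple zeros are the band ends, and $\lambda_{2n-1},\lambda_{2n}=n^2\pi^2/T^2+O(1)$.
\item $\lambda_{2n-1}\le\mu_n\le\lambda_{2n}$, and $b=T\prod_{n\ge1}\frac{T^2}{n^2\pi^2}(\mu_n-\lambda)$.
\end{enumerate}
\end{thm}

In particular $R<\infty$, the products $f^\pm$ and $f^0$ are entire of order at most $1/2$ with simple zeros, and $b=f^+f^-f^0$.

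For $\lambda\notin\sigma(L)$ the eigenvalues of $M$ are $\rho$ and $\rho^{-1}$, where $\rho$ is holomorphic and $|\rho|<1$. The function $w=\rho^{-1}-\rho$ is a square root of $\Delta^2-4$, and both $w$ and $f^0$ are positive for $\lambda<0$. Hence
\begin{equation}\label{eq:q2} q^2=f^0/w. \end{equation}

At $\lambda=\mu_n$ the matrix $M$ is real and triangular, so $a=1/d$, and the Dirichlet eigenfunction $Y_{12}$ is multiplied by $d$ over each period. Thus $\sigma_n=0$ exactly when $a=d=\pm1$, that is, when $\Delta^2=4$. Otherwise $|\Delta|>2$, so $\mu_n$ lies inside a gap, and $d=\rho^{\sigma_n}$. Therefore, at $\lambda=\mu_n$,
\begin{equation}\label{eq:signs}
d-a=0\quad\text{if }\sigma_n=0,\qquad d-a\pm w=0\quad\text{if }\sigma_n=\pm1.
\end{equation}
The first of these relations shows that
\begin{equation} h=(d-a)/f^0 \end{equation}
is an entire function.

For $\lambda\in\mathbb{C}\setminus\mathbb{R}^+$ define
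\begin{equation}\label{eq:Psi}
\Psi_0=\begin{pmatrix}1&1\\[1mm] \dfrac{d-a+w}{2b}&\dfrac{d-a-w}{2b}\end{pmatrix},\qquad
Y\Psi_0=\begin{pmatrix}\psi^-&\psi^+\\ \psi^-_x&\psi^+_x\end{pmatrix}.
\end{equation}
The lower entries of $\Psi_0$ equal $(\rho^{-1}-a)/b$ and $(\rho-a)/b$, so its columns are eigenvectors of $M$. Consequently $\psi^\pm$ are the Bloch--Floquet solutions of Hill's equation:
\begin{equation}\label{eq:bloch} \psi^\pm(x+T)=\rho^{\pm1}\psi^\pm(x). \end{equation}
Substituting $b=f^+f^-f^0$, $d-a=f^0h$ and $w=f^0q^{-2}$ in (\ref{eq:Psi}) cancels $f^0$ and gives the formula on which our proof rests:
\begin{equation}\label{eq:Phi0}
\Phi_0:=\Psi_0B=i\begin{pmatrix} qf^-&qf^+\\[1mm] \dfrac{qh+q^{-1}}{2f^+}&\dfrac{qh-q^{-1}}{2f^-}\end{pmatrix}.
\end{equation}
By inspection $\det\Phi_0=1$. The only ingredient of (\ref{eq:Phi0}) that is not entire is $q$.

\begin{lma}\label{lma:q}
The meromorphic function $q^4$ has a simple zero at each band end that is a Dirichlet eigenvalue, a simple pole at every other band end, and no further zeros or poles. On the band or gap with left endpoint $E_{j-1}$,
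\begin{equation} q_+=\kappa q_-,\qquad \kappa=i^j(-1)^{m(\lambda)}. \end{equation}
\end{lma}

\begin{proof}
The zeros of $(f^0)^2$ are double, and they are the $\mu_n$ at which $\Delta^2=4$. By part 4 of Theorem \ref{thm:floquet} these include every double zero of $\Delta^2-4$. This proves the first assertion. The clockwise circle about $0$ from $\lambda-i0$ to $\lambda+i0$ encloses $m=m(\lambda)$ zeros and $j-m$ poles of $q^4$. Along it $\arg q^4$ increases by $2\pi(j-2m)$, so $q$ is multiplied by $i^{j-2m}$.
\end{proof}

\section{Asymptotics of Bloch--Floquet Solutions}

Let $X$ be either $L^\infty(\mathbb{R}/T\mathbb{Z})$, or $C^3(\mathbb{R}/T\mathbb{Z})$ with the norm $\sum_{j=0}^3\|g^{(j)}\|_\infty/j!$. In both cases the norm of $X$ satisfies $\|g_1g_2\|\le\|g_1\|\|g_2\|$. The second space is needed only for the KdV equation.

\begin{lma}\label{lma:riccati}
Let $u\in X$, and suppose that $\eta=\operatorname{Im}z$ satisfies $\eta^2>\|u\|$. Let $\psi^\pm$ be nontrivial solutions of Hill's equation that satisfy (\ref{eq:bloch}) with $|\rho|<1$. Choose a sign and write $\psi=\psi^\pm$, $\zeta=\pm z$. Then
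\begin{equation}\label{eq:exp} \psi(x)=\psi(0)\exp\left(i\zeta x+\int_0^x r(y)\,dy\right), \end{equation}
where $r\in X$ is Lipschitz and satisfies
\begin{equation}\label{eq:riccati} r_x+2i\zeta r+r^2=u,\qquad \|r\|\le\|u\|/\eta. \end{equation}
\end{lma}

\begin{proof}
The operator
\begin{equation} Kg(x)=\int_{\pm\infty}^x e^{2i\zeta(y-x)}g(y)\,dy \end{equation}
satisfies $(Kg)_x+2i\zeta Kg=g$. It is convolution with a function of $L^1$ norm $1/(2\eta)$, so $\|Kg\|\le\|g\|/(2\eta)$. On the ball $\|r\|\le\|u\|/\eta$ we have $\|r^2\|\le\|u\|$. Hence $r\mapsto K(u-r^2)$ maps this ball to itself, with Lipschitz constant at most $\|u\|/\eta^2<1$. Its fixed point satisfies (\ref{eq:riccati}), so the exponential in (\ref{eq:exp}) solves Hill's equation. This solution tends to $0$ as $x\to\pm\infty$, because $\|r\|_\infty<\eta$. By (\ref{eq:bloch}), $\psi^\pm$ also tends to $0$ there, while $\psi^\mp$ is unbounded. These two form a basis of solutions, so the exponential is a multiple of $\psi^\pm$.
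\end{proof}

\begin{prop}\label{prop:asym}
Fix $x\in\mathbb{R}$ and $0<s<\pi$, and let $t=0$ and $Q=\int_0^xu(y)\,dy$. As $\lambda\to\infty$ in $\Omega_s$,
\begin{equation}\label{eq:asym}
Y\Psi_0e^{i\theta J}=\begin{pmatrix}1-\dfrac{Q}{2iz}+O(z^{-2})&1+\dfrac{Q}{2iz}+O(z^{-2})\\[3mm] -iz+O(1)&iz+O(1)\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
In $\Omega_s$ we have $\eta\ge|z|\sin(s/2)$. So Lemma \ref{lma:riccati} applies for large $\lambda$ with $X=L^\infty$, and $\|r\|=O(z^{-1})$. Integration of (\ref{eq:riccati}) gives
\begin{equation}\label{eq:intr}
2i\zeta\int_0^xr\,dy=\int_0^x(u-r^2)\,dy-r(x)+r(0)=\int_0^xu\,dy+O(z^{-1}).
\end{equation}
The first row of (\ref{eq:asym}) now follows from (\ref{eq:exp}) and $\psi^\pm(0)=1$. The second follows from $\psi_x=(i\zeta+r)\psi$.
\end{proof}

\section{Phragm\'en--Lindel\"of Bounds}

Write $\mathcal{A}$ for the algebra of functions that satisfy $|F(\lambda)|\le Ce^{C|\lambda|^2}$ on $\mathcal{D}$ for some $C$. We use Hadamard's theorem \cite[chapter 8]{Ti39} in the following form: an entire function of order less than one can be written as $C\lambda^p\prod(1-\lambda/\xi_j)$ with $\sum|\xi_j|^{-1}<\infty$.

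\begin{lma}\label{lma:growth}
Let $F$ be a quotient of entire functions of order less than one. If each nonzero pole of $F$ lies in the closure of a gap, then $F\in\mathcal{A}$.
\end{lma}

\begin{proof}
After cancelling common factors, $F=C\lambda^p\prod(1-\lambda/\xi_j)\big/\prod(1-\lambda/\nu_j)$. Here $p\in\mathbb{Z}$, the $\nu_j$ are the nonzero poles, and $\sum|\xi_j|^{-1}+\sum|\nu_j|^{-1}<\infty$. On $\mathcal{D}$ we have $|\lambda|\ge R$ and $|\lambda-\nu_j|\ge R/2$. Therefore $\lambda^p\in\mathcal{A}$, $|1-\lambda/\xi_j|\le e^{|\lambda|/|\xi_j|}$, and
\begin{equation}
\left|1-\frac{\lambda}{\nu_j}\right|^{-1}=\left|1+\frac{\lambda}{\nu_j}+\frac{\lambda^2}{\nu_j(\nu_j-\lambda)}\right|\le\exp\left(\frac{|\lambda|+2|\lambda|^2/R}{|\nu_j|}\right).
\end{equation}
Multiplying these bounds proves the lemma.
\end{proof}

The next lemma is the usual Phragm\'en--Lindel\"of argument, run on circles that pass between the deleted discs.

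\begin{lma}\label{lma:PL}
If $F\in\mathcal{A}$ is entire and is bounded in $\Omega_s$ for some $s<\pi/8$, then $F$ is constant.
\end{lma}

\begin{proof}
By part 3 of Theorem \ref{thm:floquet}, the circles $|\lambda|=(n+\frac12)^2\pi^2/T^2$ miss the deleted discs when $n$ is large. By continuity, $|F|\le Ce^{C|\lambda|^2}$ everywhere on these circles. Let $S$ be the closed sector of half-angle $\pi/8$ about $\mathbb{R}^+$, in which $\operatorname{Re}\lambda^3\ge|\lambda|^3\cos(3\pi/8)$. For $\epsilon>0$, the function $e^{-\epsilon\lambda^3}F$ is bounded by $\sup_{\Omega_s}|F|$ on $\partial S$, and it tends to $0$ uniformly on the arcs of these circles in $S$. By the maximum principle it is bounded by $\sup_{\Omega_s}|F|$ throughout $S$. Let $\epsilon\to0$ and apply Liouville's theorem.
\end{proof}

\section{Inverse Spectral Problem for Hill's Operator}

We state the two propositions of this section for arbitrary $t$, so that they also apply to the KdV equation.

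\begin{prop}\label{prop:exist}
Fix $x,t\in\mathbb{R}$. Let $Y$ be any entire $2\times2$ matrix function of $\lambda$ with entries in $\mathcal{A}$ and $\det Y=1$, such that (\ref{eq:asym}) holds in each $\Omega_s$ for some number $Q$. Then
\begin{equation}\label{eq:Phi} \Phi=Y\Phi_0e^{i\theta J} \end{equation}
has determinant $1$ and solves Riemann--Hilbert problem \ref{rhp}.
\end{prop}

Each factor in (\ref{eq:Phi}) has determinant $1$. We check the five conditions in order.

\begin{proof}[Proof of conditions 1 and 2]
Since $Y$ is entire and $\theta$ is continuous up to each side of $\mathbb{R}^+$, it suffices to consider $\Phi_0$. By Lemma \ref{lma:q}, $q$ and $q^{-1}$ continue holomorphically across $\mathbb{R}^+\setminus\{E_j\}$ from each side, and both are $O(|\lambda-E_j|^{-1/4})$ at $E_j$. The only other possible singularities in (\ref{eq:Phi0}) come from the simple zeros of $f^\pm$, which lie inside the gaps. By (\ref{eq:q2}) the corresponding numerator is
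\begin{equation} qh\pm q^{-1}=\frac{d-a\pm w}{qw}, \end{equation}
and it vanishes at these zeros by (\ref{eq:signs}).
\end{proof}

\begin{proof}[Proof of condition 3]
The number $\kappa$ of Lemma \ref{lma:q} is the scalar prefactor in (\ref{eq:V}), and $\theta_-=-\theta_+$. On a gap $\kappa^{-1}=\kappa$, so (\ref{eq:Phi0}) gives $\Phi_{0+}=\kappa\Phi_{0-}$, and hence $\Phi_+=\Phi_-\kappa e^{2i\theta_+J}$. On a band $\kappa^{-1}=-\kappa$, so
\begin{equation} q_+h\pm q_+^{-1}=\kappa\left(q_-h\mp q_-^{-1}\right), \end{equation}
and (\ref{eq:Phi0}) gives $\Phi_{0+}=\Phi_{0-}V$. There $V$ is off-diagonal, so $e^{-i\theta_-J}Ve^{i\theta_+J}=V$, and hence $\Phi_+=\Phi_-V$.
\end{proof}

\begin{proof}[Proof of condition 4]
Since
\begin{equation}\label{eq:N} N=\begin{pmatrix}1&0\\0&iz\end{pmatrix}\begin{pmatrix}1&1\\-1&1\end{pmatrix}, \end{equation}
condition 4 is equivalent to
\begin{equation}\label{eq:rows} \Phi B^{-1}=N+\begin{pmatrix}O(z^{-1})&O(z^{-1})\\O(1)&O(1)\end{pmatrix}. \end{equation}
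This follows from (\ref{eq:asym}), because $\Phi B^{-1}=Y\Psi_0e^{i\theta J}$.
\end{proof}

\begin{proof}[Proof of condition 5]
Lemma \ref{lma:growth} applies to $h$, $f^\pm$ and $1/f^\pm$, and by Lemma \ref{lma:q} it applies to $q^{\pm4}$. Taking fourth roots gives $q^{\pm1}\in\mathcal{A}$, and clearly $e^{\pm i\theta}\in\mathcal{A}$. So all three factors in (\ref{eq:Phi}) have entries in $\mathcal{A}$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\Phi$ be a solution of Riemann--Hilbert problem \ref{rhp} with $\det\Phi=1$. Then the solutions of the problem are exactly the matrices (\ref{eq:family}).
\end{prop}

\begin{proof}
Adding a constant multiple of the first row to the second preserves conditions 1, 2, 3, 5 and (\ref{eq:rows}). So each matrix (\ref{eq:family}) is a solution.

Conversely, let $\tilde\Phi$ be any solution and put $H=\tilde\Phi\Phi^{-1}$. Up to sign and position, the entries of $\Phi^{-1}$ are those of $\Phi$. Hence $H$ has entries in $\mathcal{A}$, has continuous boundary values away from the band ends, and is $O(|\lambda-E_j|^{-1/2})$ at $E_j$. Condition 3 gives $H_+=H_-$. By Morera's theorem $H$ is holomorphic except at the band ends, and there its singularities are removable. In the smaller of the two sectors supplied by condition 4, (\ref{eq:N}) gives
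\begin{equation}\label{eq:H}
H=N\left(I+O(z^{-1})\right)N^{-1}=I+\begin{pmatrix}O(z^{-1})&O(z^{-2})\\O(1)&O(z^{-1})\end{pmatrix}.
\end{equation}
Thus $H$ is constant by Lemma \ref{lma:PL}, and by (\ref{eq:H}) it is lower triangular with unit diagonal.
\end{proof}

\begin{thm}[McLaughlin--Nabelek]\label{thm:hill}
Let $u\in L^\infty(\mathbb{R})$ be real and $T$-periodic, with $\min\sigma(L)=0$. For $t=0$ and every $x\in\mathbb{R}$, Riemann--Hilbert problem \ref{rhp} is solved by
\begin{equation}\label{eq:solution}
\Phi=\begin{pmatrix}\psi^-&\psi^+\\ \psi^-_x&\psi^+_x\end{pmatrix}Be^{i\theta J}.
\end{equation}
Its solutions are exactly the matrices (\ref{eq:family}), and all have determinant $1$. For any choice of solution, (\ref{eq:psi}) gives the Bloch--Floquet solutions of Hill's equation, and (\ref{eq:u}) holds for almost every $x$.
\end{thm}

\begin{proof}
By part 1 of Theorem \ref{thm:floquet} and Proposition \ref{prop:asym}, the matrix $Y(x,\cdot)$ satisfies the hypotheses of Proposition \ref{prop:exist}. For this matrix (\ref{eq:Phi}) is (\ref{eq:solution}), and Proposition \ref{prop:unique} describes all other solutions. They share the first row of (\ref{eq:solution}), which gives (\ref{eq:psi}). The upper left entry of (\ref{eq:asym}) shows that
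\begin{equation} 2i\lim_{\lambda\to\infty,\ \lambda\in\Omega_s}z\left(1-B_{11}^{-1}\phi_{11}\right)=Q, \end{equation}
and $Q_x=u$ almost everywhere.
\end{proof}

\section{Periodic Cauchy Problem for the KdV Equation}

Let $u(x,t)$ be a real smooth solution of (\ref{eq:kdv}) with period $T$ in $x$. Such a solution exists for all time for every real smooth periodic initial condition $u_0$ \cite{MT76}. In this section $M$, $\rho$, $\Psi_0$, $\Phi_0$ and the spectral data in Riemann--Hilbert problem \ref{rhp} always belong to $u_0$, whose spectrum is normalized to begin at $0$.

Let $U$ be as in (\ref{eq:Y}) with $u=u(x,t)$, and put
\begin{equation}
A=\begin{pmatrix}-u_x&4\lambda+2u\\ (4\lambda+2u)(u-\lambda)-u_{xx}&u_x\end{pmatrix}.
\end{equation}
Matrix multiplication gives the zero curvature form of the KdV equation,
\begin{equation}\label{eq:zc}
U_t-A_x+UA-AU=\begin{pmatrix}0&0\\u_t-6uu_x+u_{xxx}&0\end{pmatrix}=0.
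\end{equation}
It follows that there is a unique matrix $Y(x,t,\lambda)$ with
\begin{equation}\label{eq:lax} Y_x=UY,\qquad Y_t=AY,\qquad Y(0,0,\lambda)=I. \end{equation}
Indeed, solve the second equation along $x=0$, and then the first for each $t$. By (\ref{eq:zc}) the matrix $Z=Y_t-AY$ satisfies $Z_x=UZ$. It vanishes at $x=0$, and therefore everywhere.

Define $\psi^\pm(x,t,\lambda)$ by (\ref{eq:Psi}) using this $Y$. These are the solutions of both Lax equations that equal the normalized Bloch--Floquet solutions at $t=0$. They are denoted by $\breve\psi^\pm$ in \cite{MN}.

\begin{prop}\label{prop:time}
For all $x,t\in\mathbb{R}$ the matrix $Y(x,t,\cdot)$ satisfies the hypotheses of Proposition \ref{prop:exist}, with
\begin{equation}\label{eq:Qt}
Q=\int_0^xu(y,t)\,dy+\int_0^t\left(3u^2-u_{xx}\right)(0,\tau)\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
The matrices $U$ and $A$ are traceless polynomials in $\lambda$ of degree at most two. So $Y$ is entire, $\det Y=1$, and Gronwall's inequality bounds its entries by $Ce^{C|\lambda|^2}$ on all of $\mathbb{C}$.

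It remains to prove (\ref{eq:asym}). The matrices $Y(x+T,t,\lambda)$ and $Y(x,t,\lambda)M$ solve both differential equations in (\ref{eq:lax}) and agree at $x=t=0$, so they are equal. Hence (\ref{eq:bloch}) holds at all times. Also $\psi^\pm$ are nontrivial at all times, since $Y$ is invertible.

Apply Lemma \ref{lma:riccati} with $X=C^3$ at each time between $0$ and $t$. For large $\lambda\in\Omega_s$ it shows that $\psi=\psi^\pm$ has no zeros, and that $r=\psi_x/\psi-i\zeta$ and its first three $x$ derivatives are $O(z^{-1})$, uniformly over these times. Equation (\ref{eq:riccati}) and its second derivative then give
\begin{equation}\label{eq:lead} 2i\zeta r=u+O(z^{-1}),\qquad 2i\zeta r_{xx}=u_{xx}+O(z^{-1}). \end{equation}
The first row of $Y_t=AY$ gives $\psi_t/\psi=(4\zeta^2+2u)(i\zeta+r)-u_x$. Substituting $u=r_x+2i\zeta r+r^2$, and then using (\ref{eq:lead}), we obtain
\begin{equation}\label{eq:gardner}
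\frac{\psi_t}{\psi}=4i\zeta^3+6i\zeta r^2+2r^3-r_{xx}=4i\zeta^3+\frac{3u^2-u_{xx}}{2i\zeta}+O(z^{-2}).
\end{equation}
Integrate this along $x=0$, starting from $\psi(0,0)=1$, and then use (\ref{eq:exp}) and (\ref{eq:intr}) at time $t$. The result is
\begin{equation} \psi^\pm=\exp\left(\pm i\theta\pm\frac{Q}{2iz}+O(z^{-2})\right). \end{equation}
Together with $\psi_x=(i\zeta+r)\psi$, this is (\ref{eq:asym}).
\end{proof}

\begin{thm}[McLaughlin--Nabelek]\label{thm:kdv}
Let $u(x,t)$ be the periodic solution of the KdV equation with real smooth periodic initial condition $u_0$, normalized as above. For all $x,t\in\mathbb{R}$, Riemann--Hilbert problem \ref{rhp} with the spectral data of $u_0$ is solved by (\ref{eq:solution}), and its solutions are exactly the matrices (\ref{eq:family}). For any choice of solution, the functions (\ref{eq:psi}) solve Hill's equation with potential $u(\cdot,t)$, and (\ref{eq:u}) gives $u(x,t)$.
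\end{thm}

\begin{proof}
By Proposition \ref{prop:time}, we may apply Propositions \ref{prop:exist} and \ref{prop:unique}. They give the description of the solutions, and their common first row gives (\ref{eq:psi}). By (\ref{eq:asym}) the right side of (\ref{eq:u}) equals $Q_x$, which is $u(x,t)$ by (\ref{eq:Qt}).
\end{proof}

\end{document}
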